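\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\begin{document}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\theoremstyle{plain}
\newtheorem*{Main}{Main Theorem}
\newtheorem*{thmcit}{Theorem}

\title{On Real Specializations of Krammer's Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The question whether the braid group is linear over the integers is
approached through Krammer's representation at real parameters $0<q<1$
and small $t>0$. If a single orbit of row vectors has no negative
coordinate of relative size exceeding a small multiple of $\sqrt t$,
the representation is shown to be faithful and undistorted. The
matrices of positive braids are also shown to be within $O(t)$ of their
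values at $t=0$, uniformly over all positive braids. This verifies the
sign condition on part of the orbit. It is not verified on the whole
orbit, so linearity over the integers is not proved here.
\end{abstract}

\section{Introduction}

Zinno [Z] identified the Lawrence--Krammer representation of the braid
group $B_n$ with an irreducible representation of the
Birman--Murakami--Wenzl algebra. What made this particular
representation interesting was the following result.

\begin{thmcit}{\bf (Bigelow [B1], Krammer [K])}
The Lawrence--Krammer representation of $B_n$ over
$\mathbb Z[q^{\pm1},t^{\pm1}]$ is faithful for every $n$.
\end{thmcit}

Krammer's proof allows $q$ to be any real number in $(0,1)$, but it
needs $t$ to be an indeterminate. If $t$ could also be replaced by a
suitable algebraic unit, then $B_n$ would embed in some
$GL_N(\mathbb Z)$. Algebraic specializations of these representations
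were studied by Scherich [S], with a view to discreteness of the image.

The aim of this work was to prove that $B_n$ is linear over $\mathbb Z$
for all $n$. {\it That aim is not reached.} What we prove is a
reduction of the problem to one inequality, together with an estimate
which establishes the inequality for some braids.

Write $\rho_t$ for the representation at real parameters $q,t$, on the
space with Krammer's basis $x_{ij}$. For a linear functional $u$, put
$u_{ij}=u(x_{ij})$ and $\|u\|=\max|u_{ij}|$. Let $\varphi$ be the
functional with all coordinates equal to $1$.

\begin{defn}
Let $M\geq1$. A functional $u$ is {\em $M$-positive} if
$u_{ij}\geq -Mt\|u\|$ for all $i<j$.
\end{defn}

\begin{Main}
For every $n\geq3$ and $0<q<1$ there is an $\varepsilon>0$ with the
following property. Let $t>0$ and $M\geq1$ satisfy
$M^2t\leq\varepsilon$, and suppose that $\varphi\rho_t(g)$ is
$M$-positive for every $g\in B_n$. Then every braid $g$ of canonical
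length $r$ satisfies
$$\|\rho_t(g)\|\,\|\rho_t(g)^{-1}\|\ \geq\ \varepsilon\,
\Big(\frac{2\varepsilon}{M^2t}\Big)^{r}.$$
In particular $\rho_t$ is faithful and discrete, and it is a
quasi-isometric embedding.
\end{Main}

The hypothesis concerns only the signs of the coordinates of one orbit,
and it permits relative errors of order $\sqrt t$. It asks for no lower
bound on any norm and no gap between singular values.

\begin{cor}\label{cor:Z}
Let $q=(\sqrt5-1)/2$. If the hypothesis of the Main Theorem holds for
one value $t=q^m$, then $B_n$ embeds in $GL_{n(n-1)}(\mathbb Z)$.
\end{cor}

The second result is unconditional. The matrices of positive braids
are polynomial in $t$, so they have values $\rho_0(p)$ at $t=0$.

\begin{thm}\label{thm:uniform}
For every $n\geq 3$ and $0<q<1$ there are constants $C$ and $t_0>0$ such that
$$\|\rho_t(p)-\rho_0(p)\|\leq Ct$$
for all $0<t\leq t_0$ and all positive braids $p$, of any length.
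\end{thm}

\begin{cor}\label{cor:partial}
After enlarging $C$ and decreasing $t_0$, the following hold for
$0<t\le t_0$ and every positive braid $p$.

(a) If $\|\varphi\rho_0(p)\|\geq t^{1/4}$, then
$\varphi\rho_t(\Delta^kp)$ is $Ct^{-1/4}$-positive for every even $k$.

(b) If $p\neq1$ and $\Delta^kp$ lies in the kernel of $\rho_t$, then
$\|\rho_0(p)\|\leq Ct$.
\end{cor}

The value $M=Ct^{-1/4}$ in (a) lies within the range allowed by the
Main Theorem when $t$ is small.

The use of the nonnegative matrices $\rho_0(p)$, together with the
greedy normal form, is Krammer's [K]. Lemma~\ref{lem:simples} below is a
quantitative substitute for his observation that the relevant sets of
vanishing coordinates are transitive. The stochastic reading of these
matrices in Section~3 is close to the bowling ball interpretation of
the Burau representation, due to Jones and extended by Bigelow [B2].

\section{Background and Definitions}

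Fix $n\geq3$ and $0<q<1$, put $h=1-q$, and assume $0<t\le1$. Constants
denoted $C$ or $C_i$ depend only on $n$ and $q$, and $C$ may change
from line to line. The norm of a matrix is its operator norm on
functionals.

Let $V$ be the real vector space with basis $x_{ij}$, $1\leq i<j\leq n$.
We use the form of the representation given in [K]:
\begin{alignat*}{2}
\sigma_kx_{k,k+1}&=tq^2x_{k,k+1},\\
\sigma_kx_{ik}&=hx_{ik}+qx_{i,k+1},&\quad&i<k,\\
\sigma_kx_{i,k+1}&=x_{ik}-thq^{k-i+1}x_{k,k+1},&&i<k,\\
\sigma_kx_{kj}&=qx_{k+1,j}-thq\,x_{k,k+1},&&k+1<j,\\
\sigma_kx_{k+1,j}&=x_{kj}+hx_{k+1,j},&&k+1<j,\\
\sigma_kx_{ij}&=x_{ij}+th^2q^{k-i}x_{k,k+1},&&i<k<k+1<j,\\
\sigma_kx_{ij}&=x_{ij},&&j<k\text{ or }k+1<i.
\end{alignat*}
Thus, for every $v\in V$,
\begin{equation}\label{eq:split}
\rho_t(\sigma_k)v=\rho_0(\sigma_k)v+tE_k(v)\,x_{k,k+1},
\end{equation}
where the functional $E_k$ does not depend on $t$. The matrix
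$\rho_0(\sigma_k)$ is nonnegative. It kills $x_{k,k+1}$, and it
preserves, and is invertible on, the span of the other basis vectors.
The absolute value of $\det\rho_t(\sigma_k)$ is $tq^n$.

Let $\Delta$ be the half twist. It is shown in [K] that
$$\rho_t(\Delta)x_{n+1-j,\,n+1-i}=tq^{i+j-1}x_{ij}.$$
Hence
\begin{equation}\label{eq:delta}
\rho_t(\Delta)=tq^nJ,\qquad J^2=1,
\end{equation}
with $J$ independent of $t$.

A {\it simple} braid is a positive braid in which any two strands cross
at most once. For a simple braid $s$, let $S(s)$ be the set of $k$ such
that $s$ can be written as a positive word starting with $\sigma_k$.
Let $F(s)$ be the set of $k$ such that $s$ can be written as a positive
word ending with $\sigma_k$. We have $k\in S(s)$ exactly when the
strands in positions $k,k+1$ at the start of $s$ cross.

We need the left normal form [EM]. Every braid has a unique expression
$$g=\Delta^ks_1\cdots s_r,$$
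where the $s_i$ are simple, different from $1$ and $\Delta$, and
$S(s_{i+1})\subseteq F(s_i)$. The number $r$ is the {\it canonical
length} of $g$. The normal form of $g^{-1}$ also has canonical length
$r$, and its power of $\Delta$ is $-k-r$.

\section{A uniform estimate for positive braids}

Put
$$\pi=\sum_{i<j}q^jx_{ij}.$$
The formulas of Section~2 show that $\rho_0(\sigma_k)$ fixes
$x_{ik}+qx_{i,k+1}$ for $i<k$, and fixes $x_{kj}+x_{k+1,j}$ for $j>k+1$.
It also fixes each $x_{ij}$ with $\{i,j\}\cap\{k,k+1\}=\emptyset$.
Therefore
\begin{equation}\label{eq:pi}
\rho_0(\sigma_k)\pi=\pi-q^{k+1}x_{k,k+1}.
\end{equation}
One may think of $\pi$ as a stationary distribution for two balls,
which are removed when their strands cross each other. Equation
(\ref{eq:pi}) records the mass lost at a crossing. The total loss is
bounded, and this is what makes the estimate uniform.

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
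Write $p=\sigma_{k_1}\cdots\sigma_{k_L}$. Let $p_m$ be the product of
the first $m$ letters and $p'_m$ the product of the remaining ones. Put
$$w_m=\rho_0(p_{m-1})\,x_{k_m,k_m+1}.$$
These vectors are nonnegative. Applying $\rho_0(p_{m-1})$ to
(\ref{eq:pi}) and summing over $m$ gives
$$\sum_{m=1}^Lq^{k_m+1}w_m=\pi-\rho_0(p)\pi .$$
Since $\rho_0(p)$ is nonnegative and all coordinates of $\pi$ are
positive, it follows that
\begin{equation}\label{eq:bounds}
\|\rho_0(p)\|\leq C_0,\qquad \sum_m w_m\leq q^{-n}\pi
\end{equation}
coordinatewise, for a constant $C_0$ independent of $p$.

By (\ref{eq:split}), a telescoping sum gives, for $v\in V$,
$$\rho_t(p)v-\rho_0(p)v=t\sum_{m=1}^L E_{k_m}\big(\rho_t(p'_m)v\big)\,w_m .$$
Together with (\ref{eq:bounds}), this yields
$$\|\rho_t(p)-\rho_0(p)\|\leq C_1t\max_{1\le m\le L}\|\rho_t(p'_m)\|,$$
with $C_1$ independent of $p$. Choose $t_0\le 1$ with $C_1t_0\leq\frac12$.
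Each $p'_m$ is shorter than $p$, so induction on $L$ shows that
$\|\rho_t(p)\|\leq2C_0$. Substituting this bound in the last inequality
proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:partial}]
(a) Even powers of $\Delta$ act as positive scalars, so we may take
$k=0$. The coordinates of $\varphi\rho_0(p)$ are nonnegative. By
Theorem~\ref{thm:uniform}, those of $u=\varphi\rho_t(p)$ are at least
$-Ct$, and $\|u\|\geq\frac12t^{1/4}$ for small $t$. Hence
$u_{ij}\geq-2Ct^{-1/4}\cdot t\|u\|$.

(b) Taking determinants shows that $\Delta^kp$ has exponent sum zero.
As $p\neq1$, this forces $k\leq-1$. By (\ref{eq:delta}),
$\|\rho_t(p)\|=\|\rho_t(\Delta)^{-k}\|\leq Ct$. Now apply
Theorem~\ref{thm:uniform}.
\end{proof}

\section{From signs to growth}

In this section we assume that every functional in the orbit
$$\mathcal O=\{\varphi\rho_t(g):g\in B_n\}$$
is $M$-positive, and that $M^2t$ is sufficiently small in terms of $n$
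and $q$. Since $M\geq1$, the quantities $Mt$ and $t$ are then small as
well.

The first lemma says that the norm of a functional in $\mathcal O$ can
be read from adjacent pairs. Its proof uses the sign condition at the
neighbours $u\rho_t(\sigma_k)^{-1}$ of $u$.

\begin{lemma}\label{lem:simples}
There is a constant $C_2$ such that every $u\in\mathcal O$ satisfies
$$\|u\|\leq C_2M\max_k|u_{k,k+1}|.$$
\end{lemma}

\begin{proof}
Put $\eta=\max_k|u_{k,k+1}|$ and $\delta=M(t\|u\|+\eta)$. Fix $k$, and
let $v=u\rho_t(\sigma_k)^{-1}$, which lies in $\mathcal O$.

From $u_{k,k+1}=tq^2v_{k,k+1}$ we get $t|v_{k,k+1}|\leq q^{-2}\eta$.
By (\ref{eq:split}), and the invertibility of $\rho_0(\sigma_k)$ on the
span of the other basis vectors, every other coordinate of $v$ is at
most $C\|u\|$ in absolute value. Thus $t\|v\|\leq C(t\|u\|+\eta)$.
As $v$ is $M$-positive, all its coordinates are at least $-C\delta$.

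For $j>k+1$, the relation $u=v\rho_t(\sigma_k)$ reads
$$u_{kj}=qv_{k+1,j}-thq\,v_{k,k+1},\qquad u_{k+1,j}=v_{kj}+hv_{k+1,j}.$$
The first equation gives $v_{k+1,j}\geq q^{-1}u_{kj}-C\eta$. The second
then gives
$$u_{k+1,j}\geq \frac hq\,u_{kj}-C\delta .$$
On the other hand $u_{kj}\geq-\delta$, because $u$ is $M$-positive. So
$$|u_{kj}|\leq C\big(|u_{k+1,j}|+\delta\big).$$
This holds for all $k$ and all $j>k+1$. Induction on $j-k$, starting
from $|u_{j-1,j}|\leq\eta\le\delta$, gives
$\|u\|\leq CM(t\|u\|+\eta)$. When $CMt\leq\frac12$, the first term on
the right can be absorbed into the left side.
\end{proof}

\begin{lemma}\label{lem:follow}
Let $s$ be simple and $k\notin S(s)$. There is a pair $i<j$ such that
the coefficient of $x_{k,k+1}$ in $\rho_0(s)x_{ij}$ is at least
$q^{n(n-1)/2}$.
\end{lemma}

\begin{proof}
Let $\tau$ be the transposition of $m$ and $m+1$. If
$(a,b)\neq(m,m+1)$, then the coefficient of $x_{\tau(a),\tau(b)}$ in
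$\rho_0(\sigma_m)x_{ab}$ is $1$ or $q$.

The strands in positions $k,k+1$ at the start of $s$ do not cross. Let
$i<j$ be their positions at the end of $s$. Follow these two strands
through the letters of $s$, of which there are at most $n(n-1)/2$.
Each letter contributes a factor of at least $q$, and all other
contributions to the coefficient are nonnegative.
\end{proof}

The next lemma is the step from local to global. It says that a lower
bound at one factor of a normal form reproduces itself at the next.

\begin{lemma}\label{lem:nodrop}
There is a constant $C_3$ with the following property. Put
$\theta=1/(C_3M)$. Let $u\in\mathcal O$, and let $s,s'$ be simple
braids with $S(s')\subseteq F(s)$. If
$\|u\rho_t(s)\|\geq\theta\|u\|$, then
$$\|u\rho_t(ss')\|\geq\theta\,\|u\rho_t(s)\| .$$
The same is true for any larger value of $C_3$, provided $M^2t$ is
small enough in terms of that value.
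\end{lemma}

\begin{proof}
Put $v=u\rho_t(s)$ and $w=v\rho_t(s')$. We bound each $|v_{k,k+1}|$,
with constants $C$ that do not depend on $C_3$. There are only finitely
many simple braids, so $\|\rho_t(s)\|\le C$ and
$\|\rho_t(s)-\rho_0(s)\|\le Ct$ for all of them.

Suppose first that $k\in F(s)$. Write $s=s''\sigma_k$. Then
$\rho_t(s)x_{k,k+1}=tq^2\rho_t(s'')x_{k,k+1}$, so
$$|v_{k,k+1}|\leq Ct\|u\|\leq CC_3Mt\|v\| .$$

Suppose next that $k\notin F(s)$. Then $k\notin S(s')$. Choose $i<j$ as
in Lemma~\ref{lem:follow}, applied to $s'$, and let
$a\geq q^{n(n-1)/2}$ be the coefficient that it provides. The vector
$\rho_0(s')x_{ij}$ is nonnegative and $v$ is $M$-positive, so
$$w_{ij}\geq a\,v_{k,k+1}-CMt\|v\| .$$
Also $v_{k,k+1}\geq-Mt\|v\|$. Therefore
$$|v_{k,k+1}|\leq C\big(\|w\|+Mt\|v\|\big).$$

Taking $C_3\geq1$ and applying Lemma~\ref{lem:simples} to $v$, we find
$$\|v\|\leq C_4M\|w\|+C_4C_3M^2t\|v\|,$$
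with $C_4$ independent of $C_3$. Take any $C_3\geq\max(1,2C_4)$. If
$C_4C_3M^2t\leq\frac12$, then $\|v\|\leq2C_4M\|w\|\le C_3M\|w\|$, as
required.
\end{proof}

\section{Faithfulness and integrality}

\begin{proof}[Proof of the Main Theorem]
Let $s\neq\Delta$ be simple. Then some $k$ is not in $S(s)$, so
Lemma~\ref{lem:follow} gives $\|\varphi\rho_0(s)\|\geq q^{n(n-1)/2}$.
For small $t$ we therefore have
$\|\varphi\rho_t(s)\|\geq\frac12q^{n(n-1)/2}$. Choose $C_3$ in
Lemma~\ref{lem:nodrop} large enough that this is at least
$\theta=\theta\|\varphi\|$.

Let $g=\Delta^ks_1\cdots s_r$ be in left normal form. By
Lemma~\ref{lem:nodrop} and induction on $r$,
$$\|\varphi\rho_t(s_1\cdots s_r)\|\geq\theta^r .$$
By (\ref{eq:delta}),
$$\|\rho_t(g)\|\geq C^{-1}(tq^n)^k\theta^r.$$
Applying this to the normal form of $g^{-1}$ gives
$$\|\rho_t(g)^{-1}\|\geq C^{-1}(tq^n)^{-k-r}\theta^r.$$
Multiplying the two inequalities,
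$$\|\rho_t(g)\|\,\|\rho_t(g)^{-1}\|\geq
C^{-2}\Big(\frac{1}{C_3^2q^n\,M^2t}\Big)^r .$$
This implies the stated inequality once $\varepsilon$ is small enough.

Since $M^2t\le\varepsilon$, the product above is at least
$\varepsilon2^r$. If $\rho_t(g)$ is scalar, then so is $\rho_t(g^m)$
for every $m$, but we can say more directly. Decrease $\varepsilon$ so
that the base $1/(C_3^2q^nM^2t)$ exceeds $\max(2,C^2)$. Then
$\rho_t(g)=1$ forces $r=0$, so $g$ is a power of $\Delta$. By
(\ref{eq:delta}), that power is trivial. Hence $\rho_t$ is faithful.

Finally, put $D=\log\max(\|\rho_t(g)\|,\|\rho_t(g)^{-1}\|)$. We have
just bounded $r$ by an affine function of $D$. The determinant bounds
the absolute value of the exponent sum of $g$ in the same way. The
exponent sum differs from $k\,n(n-1)/2$ by at most $r\,n(n-1)/2$, so
$|k|$ is also bounded by an affine function of $D$. Thus the word
length of $g$ is at most affine in $D$. The reverse inequality holds
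for any representation. So $\rho_t$ is a quasi-isometric embedding, and
its image is discrete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Z}]
Both $q$ and $t=q^m$ are units in $\mathbb Z[q]$, which is a free
$\mathbb Z$-module of rank two. So $\rho_t$ takes values in
$GL_{n(n-1)/2}(\mathbb Z[q])$, and this group embeds in
$GL_{n(n-1)}(\mathbb Z)$. By the Main Theorem, $\rho_t$ is faithful.
\end{proof}

\begin{rmk}
Every braid is a positive braid times an even power of $\Delta$.
Corollary~\ref{cor:partial}(a) therefore leaves open only the positive
braids $p$ with $\|\varphi\rho_0(p)\|<t^{1/4}$. For these, the absolute
error $O(t)$ in Theorem~\ref{thm:uniform} is too large, and one needs
an error bound relative to $\|\varphi\rho_t(p)\|$. This is the main
case, since it includes the long words along which $\rho_0$ decays
exponentially. No such bound is proved here.
\end{rmk}

\begin{thebibliography}{EM}

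\bibitem[B1]{B1} S. Bigelow, {\it Braid groups are linear},
J. Amer. Math. Soc. {\bf 14} (2001), 471--486.

\bibitem[B2]{B2} S. Bigelow, {\it Bowling ball representations of braid
groups}, J. Knot Theory Ramifications {\bf 27} (2018).

\bibitem[EM]{EM} E. A. Elrifai and H. R. Morton, {\it Algorithms for
positive braids}, Quart. J. Math. Oxford {\bf 45} (1994), 479--497.

\bibitem[K]{K} D. Krammer, {\it Braid groups are linear},
Ann. of Math. {\bf 155} (2002), 131--156.

\bibitem[S]{S} N. Scherich, {\it Discrete real specializations of
sesquilinear representations of the braid groups}, arXiv:1910.04595.

\bibitem[Z]{Z} M. G. Zinno, {\it On Krammer's representation of the
braid group}, Math. Ann. {\bf 321} (2001), 197--211.

\end{thebibliography}

\end{document}
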